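# A short proof that $c_1c_2\ge c_3$ for Griffiths semipositive bundles of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fagioli proved that the form $c_1\wedge c_2-c_3$ of a Griffiths semipositive Hermitian bundle of rank three is positive. We give a short proof by linear algebra at one point. It writes this form as an explicit finite sum of positive forms, and it works in every rank.

## 1. Statement and previous results

Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold $X$, with Chern curvature $\Theta$. Its Chern forms $c_k=c_k(E,h)$ are defined by
$$\det\Big(I+t\,\tfrac{i}{2\pi}\Theta\Big)=\sum_k c_k\,t^k .$$
The bundle is *Griffiths semipositive* (respectively *Griffiths positive*) if the Hermitian endomorphism $\Theta(\xi,\bar\xi)$ is positive semidefinite (respectively positive definite) for every nonzero $\xi\in T^{1,0}X$.

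A real $(p,p)$-form $\varphi$ is *positive*, written $\varphi\ge0$, if its restriction to every complex $p$-plane in every tangent space is a nonnegative volume form. This is the notion used in [F1], also called weak positivity; see [De, III.1] for the equivalent definitions. We write $\varphi>0$ if all these restrictions are strictly positive.

**Theorem.** *Let $(E,h)$ be a Griffiths semipositive bundle of any rank $r\ge2$ over any complex manifold. Then*
$$c_1(E,h)\wedge c_2(E,h)-c_3(E,h)\ \ge\ 0 .$$
*If $(E,h)$ is Griffiths positive, the inequality is strict.*

### Previous results

Griffiths [Gr] conjectured that all Schur forms of a Griffiths positive bundle are positive, and he proved this for $c_2$ in rank two. Guler [Gu] proved it for the signed Segre forms. Further positive combinations of Schur forms were found in [DF] and [F2], and Wan [W] proved positivity of $c_3$. The conjecture is false in general: Du [Du] showed that the top Chern form can be negative in every rank $r\ge9$.

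The semipositive case $r=3$ of the Theorem is the main result of Fagioli [F1, Theorem 0.1]. His proof expresses $c_1c_2-c_3$ as the push-forward of $c_1(Q)\,c_2(Q)^2$, where $Q$ is the rank-two quotient bundle on $\mathbb P(E)$. It uses:

- the pointwise Gysin theorem for flag bundles [DF];
- the Darondeau–Pragacz formula [DP];
- semipositivity of quotient metrics and Griffiths' rank-two inequality;
- the Błocki–Pliś theorem that the square of a positive $(2,2)$-form is positive [BP].

Wan [W, Proposition 2.13] deduces the strict inequality in rank three from Fagioli's theorem. One can also recover Fagioli's theorem from Wan's theorem on $c_3$ by a limiting argument, since $c_1c_2-c_3=c_3(\Lambda^2E)$ in rank three. That route relies on Gurvits' operator scaling theorem, spherical integral formulas for mixed discriminants, and Schur's inequality. Both routes use $r=3$.

### What is new

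The new ingredient is the factorization (3) below, which gives the finite identity (5). Of the tools just listed, only Griffiths' $2\times2$ inequality is still needed. We combine it with an average over roots of unity due to Demailly and Skoda [DS]. Each of these two classical facts takes a few lines, and both are proved here in full.

The argument also removes the restriction on the rank. I have not found the case $r\ge4$ in the literature.

## 2. The proof

Fix $x\in X$ and identify $E_x$ with $\mathbb C^r$ by an orthonormal basis $e_1,\dots,e_r$. Let $\theta=(\theta_{ab})$ be the matrix of $\frac{i}{2\pi}\Theta$ at $x$. Its entries are $(1,1)$-forms, with $\overline{\theta_{ab}}=\theta_{ba}$ and $\operatorname{tr}\theta=c_1$. Forms of even degree commute, so we omit the wedge sign between them.

For column vectors $u,v\in\mathbb C^r$ write $u^*\theta v=\sum_{a,b}\bar u_a\theta_{ab}v_b$. Griffiths semipositivity says that $u^*\theta u\ge0$ for every $u$.

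**Lemma 1** (Griffiths [Gr]). *For all $u,v\in\mathbb C^r$,*
$$D(u,v):=(u^*\theta u)(v^*\theta v)-(u^*\theta v)(v^*\theta u)\ \ge\ 0 .$$
*The inequality is strict if $(E,h)$ is Griffiths positive and $u,v$ are linearly independent.*

*Proof.* Put $\alpha=u^*\theta u$, $\beta=v^*\theta v$ and $\gamma=u^*\theta v$, so that $D(u,v)=\alpha\beta-\gamma\bar\gamma$. Restrict to a complex $2$-plane, and choose linear coordinates $z_1,z_2$ on it in which $\alpha$ is diagonal. Write $\alpha=i\sum\alpha_{jk}\,dz_j\wedge d\bar z_k$, and likewise for $\beta$ and $\gamma$. Then $D(u,v)$ is $\prod_j(i\,dz_j\wedge d\bar z_j)$ times
$$\alpha_{11}\beta_{22}+\alpha_{22}\beta_{11}-2\operatorname{Re}(\gamma_{11}\overline{\gamma_{22}})+|\gamma_{12}|^2+|\gamma_{21}|^2. \tag{1}$$
By hypothesis, the coefficient of $i\,dz_j\wedge d\bar z_j$ in $\theta$ is a positive semidefinite matrix. The Cauchy–Schwarz inequality for this matrix gives $|\gamma_{jj}|^2\le\alpha_{jj}\beta_{jj}$. Hence
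$$2|\gamma_{11}\gamma_{22}|\le2\sqrt{\alpha_{11}\beta_{22}\,\alpha_{22}\beta_{11}}\le\alpha_{11}\beta_{22}+\alpha_{22}\beta_{11},$$
and (1) is nonnegative. Under the strict hypotheses both Cauchy–Schwarz inequalities are strict, so (1) is strictly positive. $\square$

Let $U\subset\mathbb C^r$ be the finite set consisting of:

- the $3^r$ vectors $u$ whose coordinates are all cube roots of unity, each with weight $w_u=3^{-r}$;
- the basis vectors $e_1,\dots,e_r$, each with weight $w_u=1$.

**Lemma 2** (Demailly–Skoda [DS]; see also [CDDR, §5.A]). *As matrices of $(1,1)$-forms,*
$$c_1I+\theta=\sum_{u\in U}w_u\,(u^*\theta u)\,uu^* . \tag{2}$$

*Proof.* The vectors of the first kind contribute to the $(a,b)$ entry on the right the form
$$\sum_{p,q}\theta_{pq}\cdot\operatorname{mean}\big(u_a\bar u_b\bar u_pu_q\big).$$
Since $\bar u_j=u_j^{-1}$, each $u_j$ occurs in this monomial with an exponent between $-2$ and $2$. So the mean is $1$ if all the exponents vanish, and $0$ otherwise.

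For $a\ne b$, the exponents vanish exactly when $(p,q)=(a,b)$, and we get $\theta_{ab}$. For $a=b$, they vanish exactly when $p=q$, and we get $c_1$. The basis vectors supply the remaining diagonal terms $\theta_{aa}$. $\square$

**Proof of the Theorem.** Newton's identity $\operatorname{tr}(\theta^3)=c_1^3-3c_1c_2+3c_3$ holds for every matrix with commuting entries. Since $(c_1I+\theta)(c_1\theta-\theta^2)=c_1^2\theta-\theta^3$, it gives
$$3(c_1c_2-c_3)=c_1^3-\operatorname{tr}(\theta^3)=\operatorname{tr}\big[(c_1I+\theta)(c_1\theta-\theta^2)\big]. \tag{3}$$
From $c_1=\sum_b e_b^*\theta e_b$ and $I=\sum_b e_be_b^*$ we get, for every $u$,
$$\operatorname{tr}\big[uu^*(c_1\theta-\theta^2)\big]=c_1\,u^*\theta u-u^*\theta^2u=\sum_{b=1}^r D(u,e_b). \tag{4}$$
Substituting (2) into (3) and applying (4), we obtain
$$\boxed{\;c_1c_2-c_3=\frac13\sum_{u\in U}\sum_{b=1}^r w_u\,(u^*\theta u)\wedge D(u,e_b).\;} \tag{5}$$

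By Lemma 1, each term is the product of a $(1,1)$-form $\alpha\ge0$ and a $(2,2)$-form $D\ge0$. Such a product is positive. Indeed, on a complex $3$-plane choose coordinates with $\alpha=\sum_j\lambda_j\,i\,dz_j\wedge d\bar z_j$ and $\lambda_j\ge0$. The restriction of $D$ to $\{z_j=0\}$ is $\delta_j\prod_{k\ne j}(i\,dz_k\wedge d\bar z_k)$ with $\delta_j\ge0$, and
$$\alpha\wedge D=\Big(\sum_{j=1}^3\lambda_j\delta_j\Big)\prod_{k=1}^3(i\,dz_k\wedge d\bar z_k)\ \ge\ 0. \tag{6}$$
Thus $c_1c_2-c_3\ge0$.

If $(E,h)$ is Griffiths positive, the term $u=e_1$, $b=2$ of (5) has all $\lambda_j>0$ and all $\delta_j>0$. Hence $c_1c_2-c_3>0$. $\blacksquare$

## 3. Two consequences

The first consequence extends to every rank the chain of inequalities proved in rank three in [F1].

**Corollary 3.** *Every Griffiths semipositive bundle of rank $r\ge2$ satisfies $c_1^3\ge c_1c_2\ge c_3$ pointwise.*

*Proof.* The second inequality is the Theorem. For the first, use $\operatorname{tr}(\theta^2)=c_1^2-2c_2$ and (2):
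$$2(c_1^2-c_2)=\operatorname{tr}\big[(c_1I+\theta)\theta\big]=\sum_{u\in U}w_u\,(u^*\theta u)^2\ \ge\ 0 .$$
Now multiply by $c_1\ge0$ and apply (6). $\square$

The second consequence is the only statement in this note whose proof relies on other work on Griffiths' conjecture.

**Corollary 4.** *Every Schur form of degree at most three of a Griffiths semipositive bundle of rank $r\ge2$ is positive. In particular, on a threefold all its Schur forms are positive.*

*Proof.* The nonconstant forms in question are
$$c_1,\qquad c_2,\qquad c_1^2-c_2,\qquad c_1c_2-c_3,\qquad c_1^3-2c_1c_2+c_3,\qquad c_3 .$$
We have $c_1=\sum_a\theta_{aa}\ge0$ and $c_2=\sum_{a<b}D(e_a,e_b)\ge0$. The next two forms were treated above. The fifth is a signed Segre form, and these are positive for all Griffiths semipositive bundles ([Gu]; [DF, Main Application]).

Finally, $c_3$ vanishes unless $r\ge3$ and $\dim X\ge3$. In that range, Wan [W] proves $c_3>0$ for every Griffiths positive bundle. Apply this in a coordinate chart to the Griffiths positive metric $he^{-\varepsilon|z|^2}$ and let $\varepsilon\to0^+$. $\square$
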